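# Exact Minimax Compression and Prediction on Large Alphabets through Poisson Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized maximum likelihood (NML) distribution is the exact minimax code for i.i.d. strings of length $n$ on $m$ symbols. It is usually replaced by a Bayes mixture or a tilted code, because its predictions seem too expensive to compute. This paper shows that no replacement is needed. For all $m$ and $n$, NML is itself a Bayes mixture with an explicit positive prior. A deterministic one-pass algorithm attains the minimax regret to within $\epsilon$ bits, in time polylogarithmic in $mn/\epsilon$ per symbol. We also find the limits of both properties. Among hierarchical log-linear models, NML is Bayes at every sample size exactly for products of saturated models. For Markov chains on three or more symbols it is not Bayes at large sample sizes, and computing it to high precision is NP-hard. The minimax portfolio is Bayes, but is NP-hard to approximate.

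## I. Introduction

When the alphabet is about as large as the message, as happens with words or Chinese characters, learning the source takes a substantial part of the codelength. It then matters whether the best possible code can actually be used.

Let $x^n$ be a string over $\mathcal A=\{1,\dots,m\}$, $m\ge2$, with counts $\underline N=(N_1,\dots,N_m)$, and let $P_{\underline\theta}(x^n)=\prod_j\theta_j^{N_j}$. The regret of a coding distribution $Q$ is $\log[\max_{\underline\theta}P_{\underline\theta}(x^n)/Q(x^n)]$. Here $\log$ has base 2 and $0^0=1$. Shtarkov [3] showed that the largest regret is minimized uniquely by
$$Q_{nml}(x^n)=\frac1{C_{m,n}}\prod_j\Big(\frac{N_j}{n}\Big)^{N_j},$$
where $C_{m,n}$ is the normalizer, and that the minimax value is $\log C_{m,n}$. Prediction and one-pass coding need the conditionals $Q_{nml}(x_{t+1}|x^t)$, which involve sums over all continuations of the string.

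Yang and Barron [1] avoided these sums by making the counts independent. They coded each count with the Stirling ratio $M(k)=k^ke^{-k}/k!$, tilted by $e^{-ak}$ and normalized. Their code takes two passes and gives up an amount of order $\log n$ bits. The journal version [2] also computes the exact NML code of the counts, at a cost polynomial in $m$ and $n$. The normalizer $C_{m,n}$ alone can be found in linear time [9], and in time sublinear in $n$ at fixed precision [10]. Obtaining the sequential conditionals by multiplying power series takes order $n$ or more operations per symbol.

Bayes mixtures are the other usual substitute. For fixed $m$, suitable priors are asymptotically minimax [4]–[6]. Barron, Roos and Watanabe [7] represented NML exactly by a mixture with signed weights. They found positive weights numerically for Bernoulli trials, and raised the question of which families admit them. Suzuki and Yamanishi [8] gave a representation with a complex prior.

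This paper has three aims. The first is to answer the question of [7] for the multinomial family and for all hierarchical log-linear models. The second is to compute the minimax predictions in time polynomial in $\log m$, $\log n$ and the number of bits of accuracy. The third is to show that two natural extensions of this algorithm are impossible unless P = NP.

Several ingredients are known. The integral in Fact 1 is classical; see [13]. The law with moments $k^k$ is an exponential of Landau's distribution. Letac [14] uses it to construct duals of the Poisson and multinomial families, which is essentially the Laplace transform identity behind Theorem 1. The tree function is a standard tool for $C_{m,n}$ [11], and its derivative polynomials appear in [12]. Saddle-point contours and expansions at a singularity are standard as well [15]. To our knowledge the coding consequence in Theorem 1, and Theorems 2–5, are new.

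Section II sets up the model, Section III states the results, and Section IV applies them to portfolios. The longer proofs are in the appendices.

## II. The Poisson Model

The Stirling ratio is the maximized likelihood of one Poisson count. It is also a moment sequence. For $0<v<\pi$ put
$$\varphi(v)=1-v\cot v+\ln\frac v{\sin v}.$$
This is an even power series $v^2/2+\cdots$ with nonnegative coefficients, so $\varphi'(v)\ge v$. Also $\varphi(v)\sim\pi/(\pi-v)$ as $v\to\pi$.

Let $V$ be uniform on $(0,\pi)$, let $\xi$ be an independent standard exponential, and set $W=\xi e^{-\varphi(V)}$. By Fact 1 in Appendix A,
$$\mathbf E e^{-k\varphi(V)}=M(k),\qquad \mathbf EW^k=g(k):=k^ke^{-k}.\tag{1}$$

Next consider a prefix $x^t$ with counts $\underline N$, and let $r=n-t$. Let $Z(\underline N,r)$ be the sum, over all continuations, of $\prod_j k_j^{k_j}$, where the $k_j$ are the final counts. Then $Q_{nml}(x^t)=Z(\underline N,r)/(n^nC_{m,n})$, and
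$$Z(\underline N,r)=r!\,[z^r]\prod_jF_{N_j}(z),\qquad F_k(z)=\sum_{\ell\ge0}\frac{(k+\ell)^{k+\ell}}{\ell!}z^\ell .$$
Note that $F_{k+1}=F_k'$.

Substitute $z=we^{-w}$ and write $B=1/(1-w)$. The tree function identity [12] says $F_0(z)=B$. Since $d/dz=e^wB\,d/dw$, induction gives
$$F_k(z)=e^{kw}p_k(B),\qquad p_0=B,\qquad p_{k+1}=kBp_k+B^3p_k'.\tag{2}$$
The polynomial $p_k$ has nonnegative integer coefficients, and its exponents lie between $k+1$ and $2k+1$. Making the same substitution in Cauchy's formula, we get
$$Z(\underline N,r)=r!\,[w^r]H_{\underline N}(w),\qquad H_{\underline N}(w)=e^{nw}(1-w)\prod_jp_{N_j}(B).\tag{3}$$

For example, take $m=2$ and $n=3$. Formula (3) gives $Z((1,0),2)=39$ and $Z((2,0),1)=31$. So the first symbol is predicted to repeat with probability $31/39$.

## III. Results

### A. The minimax code is a Bayes mixture

**Theorem 1.** *Let $W_1,\dots,W_m$ be independent copies of $W$, with sum $S$. Let $\Pi_{m,n}$ be the law of $(W_1,\dots,W_m)/S$ after reweighting by $S^n/\mathbf ES^n$. Then for every string $x^n$,*
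$$Q_{nml}(x^n)=\int P_{\underline\theta}(x^n)\,\Pi_{m,n}(d\underline\theta).$$

*Proof.* The counts sum to $n$, so the factor $S^n$ cancels the denominators. By (1) the integral equals
$$\frac{\mathbf E\prod_jW_j^{N_j}}{\mathbf ES^n}=\frac{e^{-n}\prod_jN_j^{N_j}}{\mathbf ES^n}.$$
This is proportional to $Q_{nml}(x^n)$, and both are probability distributions. ∎

**Remark 1:** The tilted code of [1] is Bayes as well. We have $M(k)e^{-ak}=\mathbf E(e^{-a}W)^k/k!$. Thus each count has a mixed $Poisson(\lambda)$ distribution, with prior proportional to $e^\lambda$ times the law of $e^{-a}W$.

**Remark 2:** For $m=2$, Gauss quadrature of $\Pi_{2,n}$ represents NML exactly by $\lfloor n/2\rfloor+1$ atoms with positive weights. This confirms the number suggested in [7].

### B. Models with dependence

Let each observation be a vector of finitely many variables, each with a finite range of at least two values. Let $\Delta$ be a simplicial complex on the variables that contains all singletons. The hierarchical model of $\Delta$ consists of the positive laws $p$ for which $\ln p$ is a sum of functions, each depending on the variables in one face. Observations are i.i.d., and NML is defined with the supremum of the likelihood. This class contains all discrete undirected graphical models. For Markov chains, the initial state is given and all transition matrices are allowed.

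**Theorem 2.**

1. *If the maximal faces of $\Delta$ are pairwise disjoint, then for every $n$ the NML distribution is a Bayes mixture of members of the model.*
2. *Otherwise, for all sufficiently large $n$, it is not a mixture of i.i.d. laws, even of laws outside the model.*
3. *For first-order Markov chains on $m\ge3$ symbols and all sufficiently large $n$, it is not a mixture of Markov chains.*

The proof, in Appendix B, takes a Poisson limit near a constant string. A mixture would produce a moment sequence that the lower tail of $W$ rules out.

### C. Prediction and coding

**Theorem 3.** *There is a deterministic sequential algorithm which, given $m$, $n$ and $0<\epsilon<1$, defines a probability distribution $\tilde Q$ on $\mathcal A^n$ such that*
$$\Big|\log\frac{\tilde Q(x^t)}{Q_{nml}(x^t)}\Big|\le\epsilon\qquad\text{for all }t\le n\text{ and all }x^t.$$
*In particular its regret is at most $\log C_{m,n}+\epsilon$ on every string. Initialization, processing one symbol, and evaluating $\tilde Q(j|x^t)$ each take $(\log(mn/\epsilon))^{O(1)}$ bit operations in the worst case. The memory is of the same order for each distinct symbol seen.*

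The proof is in Appendix C and has two main steps. After tilting, the coefficient in (3) is the probability that a certain integer variable equals $r$. That variable has a Poisson component carrying a fixed fraction of its variance, so polylogarithmically many values of $H_{\underline N}$ determine the probability. In turn, those values depend on the counts, up to negligible error, only through polylogarithmically many additive statistics.

**Remark 3:** The algorithm gives $\tilde Q(j|x^t)$ as a product of at most $\lceil\log m\rceil$ binary probabilities. Ordinary arithmetic coding therefore yields a one-pass encoder and decoder with total time $n(\log(mn/\epsilon))^{O(1)}$. No relation between $m$ and $n$ is assumed.

### D. Markov prediction

**Theorem 4.** *Unless P = NP, no algorithm computes the NML conditional probabilities for first-order Markov chains on $m$ symbols to within $\epsilon$ in time polynomial in $m$, $n$ and $\log(1/\epsilon)$.*

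The proof is in Appendix D. Thus Theorem 3 does not extend to Markov chains, even if polynomial dependence on $m$ and $n$ is allowed.

## IV. Application

Suppose that at time $t$ we observe a vector $x_t\in[0,\infty)^m$ in place of a symbol. Its entries may be the returns of $m$ assets, or the probabilities that $m$ language models gave to the next word. We choose weights $b_t$ beforehand and multiply our wealth by $\langle b_t,x_t\rangle$. Unit vectors give back the coding problem.

A distribution $Q$ on $\mathcal A^n$ defines a strategy by
$$S_Q(x^t)=\sum_{y^t}Q(y^t)\prod_{s\le t}x_{s,y_s},\qquad b_{t+1}(j)=\frac{S_Q(x^t,e_j)}{S_Q(x^t)},$$
where $S_Q$ is the wealth and $e_j$ is a unit vector. Ordentlich and Cover [17] showed that $Q=Q_{nml}$ is minimax against constant weights. By Theorem 1 its wealth is $\int\prod_s\langle\underline\theta,x_s\rangle\,d\Pi_{m,n}$. So the minimax portfolio is a universal portfolio in the sense of [16], with prior $\Pi_{m,n}$.

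Kalai and Vempala [18] implemented the universal portfolio with the uniform prior in randomized polynomial time. For large $n$, its worst-case regret is about twice that of the minimax and $Dirichlet(1/2,\dots,1/2)$ portfolios. These two better strategies cannot be implemented in the same way.

**Theorem 5.** *Let $Q$ be $Q_{nml}$ or the $Dirichlet(1/2,\dots,1/2)$ mixture. Unless P = NP, no algorithm running in time polynomial in $m$ and $n$ computes $b_{t+1}$ to within $1/n$ in $\ell_1$, even for $x_s\in\{1,2\}^m$. A randomized algorithm of this kind would put NP in BPP.*

The proof is in Appendix E.

## V. Discussion

For memoryless sources of known length, one strategy is exactly minimax, exactly Bayes and fast, for every alphabet size. Poissonization and tilting were introduced in [1] to approximate this strategy, and here they serve to compute it. We have not optimized the exponent in Theorem 3 or tested an implementation.

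The hardness results have a limited scope. Theorem 4 concerns high precision, and leaves open a polynomial-time Markov predictor with regret within one bit of minimax. Theorem 5 concerns two particular strategies, and does not exclude a different efficient strategy with the same regret.

## Appendix A

From here on, $c$ and $C$ are positive absolute constants that may change from line to line.

**Fact 1.** *For $s\ge0$, we have $\frac1\pi\int_0^\pi e^{-s\varphi(v)}dv=s^se^{-s}/\Gamma(s+1)$.*

*Proof.* For $s>0$, Hankel's formula gives
$$\frac{s^s}{\Gamma(s+1)}=\frac1{2\pi\mathrm i}\int e^{sx}x^{-s}\,\frac{dx}x .$$
Use the contour $x=(v/\sin v)e^{\mathrm iv}$, $-\pi<v<\pi$. On it, $e^{sx}x^{-s}=e^{s(1-\varphi(v))}$ and $dx/x=\mathrm i\,dv+d\ln(v/\sin v)$. The second term contributes nothing, by symmetry. ∎

For real $B>1$ put $\nu_k=Bp_k'/p_k$ and $v_k=B\nu_k'$. These are the mean and variance of the exponent of $B$ when the terms of $p_k(B)$ are used as weights. In particular $k+1\le\nu_k\le2k+1$. By (2),
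$$p_{k+1}/p_k=B(k+B\nu_k).\tag{4}$$

**Lemma 1.** *$v_k\le4e(3k+1)$.*

*Proof.* Logarithmic differentiation of (4) gives
$$\nu_{k+1}-\nu_k=1+\frac{B(\nu_k+v_k)}{k+B\nu_k}.$$
Hence $v_k\le(3k+1)(\nu_{k+1}-\nu_k)$.

Let $w=1-1/B$, $z=we^{-w}$ and $y=1-ez$. Apply $ex\le(x+1)^{x+1}/x^x\le e(x+1)$ to the coefficients of $F_k$. This gives $F_k'=e\{zF_k'+(k+\beta_k)F_k\}$ for some $\beta_k\in[0,1]$. So $F_{k+1}/F_k=e(k+\beta_k)/y$. Comparing with (2) and (4),
$$\nu_k=\frac{e^{1/B}}{B^2y}(k+\beta_k)-\frac kB .$$
Finally,
$$y=\int_0^{1/B}xe^x\,dx\ge\frac1{2B^2},\tag{5}$$
so $\nu_{k+1}-\nu_k\le4e$. ∎

## Appendix B: Proof of Theorem 2

If the maximal faces are disjoint, the maximized likelihood and its normalizer factor over them. The product of the priors of Theorem 1 proves part 1.

**A Poisson limit.** Suppose NML is a mixture of i.i.d. laws $\theta$ for infinitely many $n$, with prior $\Pi$ and normalizer $C_n$. Fix distinct outcomes $o,o_1,\dots,o_k$. Let $\ell_n(\underline a)$ be the maximized likelihood of a string with $a_i$ copies of each $o_i$, and $o$ elsewhere.

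Let $\rho_n$ be the image of the measure $C_n\theta(o)^n\Pi(d\theta)$ under $\lambda_i=n\theta(o_i)/\theta(o)$. For $|\underline a|<n$, its moment of order $\underline a$ is $n^{|\underline a|}\ell_n(\underline a)$. This is at most $\prod_ia_i^{a_i}$, and equals 1 at $\underline a=0$. Along a subsequence, $\rho_n$ therefore converges with all its moments to the law of a nonnegative vector $\underline\lambda$.

We will choose a set $U$ of variables, and use outcomes that are binary on $U$ and zero elsewhere. For such strings, $\ell_n$ can be computed in the binary model of the complex induced on $U$. Indeed, conditioning on these outcomes maps the full model into the smaller one and can only increase the likelihood. Conversely, large main effects produce any member of the smaller model as a limit.

If the maximal faces are not disjoint, one of the following cases occurs.

**Case 1: there is a minimal non-face $U$ with $|U|\ge3$.** The induced model is given by $\prod_{\rm even}p=\prod_{\rm odd}p$, where the products run over binary vectors of each parity. Let $o$ be the zero vector and $o_1,\dots,o_k$ the other even vectors, so that $k\ge3$.

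Every law on $\{o,o_i\}$ is a limit of members of the model: let the remaining even probabilities and all the odd ones tend to zero at matching rates. Hence $\mathbf E\lambda_i^a=g(a)$. Since $g(a)\le a!$, these moments determine the law. So $\lambda_i$ is distributed as $W$, and is almost surely positive. On the other hand, the model equation gives
$$\ell_n(1,\dots,1)\le\sup_{0\le x\le1}x^{n-k-1}(1-x)^{k+1}=O(n^{-k-1}).$$
Thus $\mathbf E\prod_i\lambda_i=0$, a contradiction.

**Case 2: all minimal non-faces are pairs.** Then $\Delta$ is the clique complex of a graph that is not a disjoint union of cliques. Let $U$ be an induced path on three vertices, and take $o=000$, $o_1=010$, $o_2=111$. The end variables are independent given the middle one, so
$$\ell_n(a,b)=\Big(1-\frac{a+b}n\Big)^{n-a-b}\Big(\frac{a+b}n\Big)^{a+b}\Big(\frac{a^ab^b}{(a+b)^{a+b}}\Big)^2.$$
In the limit,
$$\mathbf E\lambda_1^a\lambda_2^b=\frac{g(a)^2g(b)^2}{g(a+b)}.\tag{6}$$

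Take $W$ independent of $\underline\lambda$. By (6), the vector $(W\lambda_1,W\lambda_2)$ has the same moments as $(W_1W_2,W_3W_4)$. These moments determine the law. To see this, attach independent random signs to the square roots of the coordinates. Since $g(a)^2\le(2a)!$, the resulting vector has a finite moment generating function near zero.

Choose $T$ with $P(\lambda_1\le T,\lambda_2\le T)\ge1/2$. Equality of the two laws gives, for every $\delta>0$,
$$\tfrac12P(W\le\delta)\le P(W_1W_2\le T\delta)^2\le4P(W\le\sqrt{T\delta})^2 .$$
But $P(\varphi(V)\ge u)\sim1/u$, so $P(W\le\delta)$ is of exact order $1/\ln(1/\delta)$. Letting $\delta\to0$ gives a contradiction. This proves part 2.

**Markov chains.** Call the initial state 0, and two other states 1 and 2. Use a string made of $a$ excursions $0\to1\to0$, then $b$ excursions $0\to2\to1\to2\to0$, and then self-loops at 0. The three rows of the transition matrix contribute
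$$\ell_n(a,b)\sim\frac{g(a)g(b)}{n^{a+b}}\cdot\frac{a^ab^b}{(a+b)^{a+b}}\cdot4^{-b}.$$
Given a mixture, weight its prior by $C_n\theta_{00}^n$ and put
$$\lambda_1=\frac{n\theta_{01}\theta_{10}}{\theta_{00}^2},\qquad\lambda_2=\frac{4n\theta_{02}\theta_{21}\theta_{12}\theta_{20}}{\theta_{00}^4}.$$
The moments again converge to (6), which was shown to be impossible. ∎

## Appendix C: Proof of Theorem 3

Let $L=\lceil C_*\ln(mn/\epsilon)\rceil$, where $C_*$ is a sufficiently large absolute constant. Fix a prefix of length $t<n$. Write $r=n-t$, $d=t+m-1$ and $H=H_{\underline N}$. For $D\subset\mathcal A$ put $H_D(w)=w\sum_{j\in D}H_{\underline N+e_j}(w)$. By (3),
$$Q_{nml}(D|x^t)=\frac{[w^r]H_D}{r\,[w^r]H}.\tag{7}$$

### Tilting

The function $e^{-nw}H$ is a polynomial in $B$ with nonnegative coefficients and exponents between $d$ and $2d$. Also $e^{-w}B=\exp(\sum_{\ell\ge2}w^\ell/\ell)$. Hence $H$, and likewise $H_D$, is $e^{(n+d)w}$ times a series with nonnegative coefficients.

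For $0<\tau<1$, let $K$ have probability generating function $H(\tau w)/H(\tau)$. Then $K=K_1+K_2$ with independent nonnegative summands, where $K_1$ is Poisson with mean $\lambda=(n+d)\tau$.

Put $b=1/(1-\tau)$ and $\nu=\sum_j\nu_{N_j}(b)-1$, which lies in $[d,2d]$. By differentiation and Lemma 1, the mean and variance of $K$ satisfy
$$\mu(\tau)=n\tau+\tau b\nu,$$
$$\tau\mu'(\tau)=n\tau+\tau b^2\Big(\nu+\tau\sum_jv_{N_j}\Big)\le n\tau+Cd\tau b^2.\tag{8}$$

**Lemma 2.** *Suppose $|\mu(\tau)-r|\le1/2$, and let $s_0=1/(12\sqrt r)$. Then:*

1. *$r/8\le\lambda\le2r$, $\;b\le3\sqrt r$, and $d\tau b^2\le4r$.*
2. *For $|s|\le s_0$, we have $1-\tau e^s\ge1/(2b)$ and $\mathbf Ee^{s(K-r)}\le C$.*
3. *$P(K=r)\ge c/\sqrt r$.*

*Proof.* Always $\lambda\le\mu\le2r$. If $\tau<1/2$, then $b<2$, $\;r/2\le\mu\le4\lambda$ and $d\tau b^2\le2\mu\le4r$.

If $\tau\ge1/2$, then $d\tau b\le\mu-n\tau\le n/b+1/2$. Thus $b^2/2\le d\tau b^2\le n+b/2$, which gives $b\le2\sqrt n$ and $d\tau b^2\le2n$. Also $r\ge n\tau+d\tau b-1/2\ge n/2$ and $\lambda\ge n/2$. This proves part 1.

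For part 2, note that $e^{s_0}-1\le2s_0\le1/(2b)$. Replacing $\tau$ by $\tau e^s$ therefore at most doubles $\tau$ and $b$. By (8), the second derivative of $\ln\mathbf Ee^{sK}$ is at most $Cr$ on $|s|\le s_0$. Taylor's theorem gives the bound.

For part 3, the variance of $K_2$ is at most $Cr$. By Chebyshev's inequality, $|r-K_2-\lambda|\le C\sqrt r$ with probability at least $1/2$. If $r$ exceeds a large constant, each such value of $r-K_2$ has probability at least $c/\sqrt r$ under $Poisson(\lambda)$.

For bounded $r$, Markov's inequality gives $P(K_2\le r)\ge1/(2r+2)$. Each of the values $0,\dots,r$ then has Poisson probability at least $c$, by part 1. ∎

### Quadrature

Fix $\tau$ as in Lemma 2 and let $J=\lceil L/s_0\rceil$. Call $w=\tau e^{\mathrm iu}$ a *node* if $u\in(-\pi,\pi]$ is a multiple of $2\pi/J$ and $u^2\le40L/r$. There are $O(L^{3/2})$ nodes.

**Lemma 3.** *For $G=H$ and for $G=H_D$,*
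$$\Big|\tau^r[w^r]G-\frac1J\sum_{\rm nodes}G(\tau e^{\mathrm iu})e^{-\mathrm iru}\Big|\le(mn)^Ce^{-L}H(\tau).$$

*Proof.* By (4) and Lemma 2, $G(\tau e^s)\le(mn)^CH(\tau e^s)$ for $|s|\le s_0$.

Write $G=\sum_kg_kw^k$. The average over all $J$ angles is the sum of $g_k\tau^k$ over $k\equiv r\pmod J$. The terms with $k\ne r$ total at most
$$e^{-s_0J}\{G(\tau e^{s_0})e^{-s_0r}+G(\tau e^{-s_0})e^{s_0r}\}\le(mn)^Ce^{-L}H(\tau).$$
At an angle that is not a node, the Poisson factor gives
$$|G(\tau e^{\mathrm iu})|\le G(\tau)e^{-\lambda(1-\cos u)}\le G(\tau)e^{-ru^2/40}\le G(\tau)e^{-L}.\qquad∎$$

### Large counts

Write $y=y(w)=1-we^{1-w}$.

**Lemma 4.** *There are integers $I,A=O(L)$ depending only on $L$, and polynomials $U_k,T_k$ of degree at most $I$ depending only on $k$ and $L$, with the following property. If $A<k\le t$, and $w$ is a node or $0<w<1$, then*
$$p_k(B)=c_k\,e^{-kw}y^{-k-1/2}\exp\{U_k(y)+O(e^{-2L})\},$$
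$$p_{k+1}(B)/p_k(B)=e^{1-w}y^{-1}T_k(y)\,\{1+O(e^{-2L})\}.$$
*Here $c_k$ does not depend on $w$. The polynomials are computable in time $L^{O(1)}$.*

*Proof.* Take $I=\lceil C_1L\rceil$ and $A=\lceil C_2I\rceil$, with $C_1$ and $C_2$ large.

We first locate $y$. We have $y'(w)=-(1-w)e^{1-w}$, and $y(\tau)\ge1/(2b^2)$ by (5). Integrating along the arc from $\tau$ to $w=\tau e^{\mathrm iu}$ gives
$$|y(w)/y(\tau)-1|\le2e^2\zeta(1+\zeta),\qquad\zeta=\tau b|u|.$$
On the arc containing the nodes, $\zeta^2\le160L/d$ by Lemma 2. Since $d>A$, this is small. So on that arc
$$\operatorname{Re}y>0,\qquad|y|\le2,\qquad(|y|/\operatorname{Re}y)^{d+1}\le e^{CL}.\tag{9}$$
The same bounds hold trivially for $0<w<1$.

Let $Y=e^{\varphi(v)}-1$ and $\omega(Y)=\sqrt Y/(\pi\varphi'(v))$. Insert (1) into the series for $F_k$ and sum. The result is
$$e^{kw}p_k(B)=e^kk!\int_0^\infty(y+Y)^{-k-1}Y^{-1/2}\omega(Y)\,dY.\tag{10}$$
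This holds for small $w$. It extends by analytic continuation along $(0,1)$ and along the arc, where $\operatorname{Re}y>0$.

Both $Y/v^2$ and $\varphi'(v)/v$ are analytic in $v^2$ and nonzero at 0. So $\omega=\sum_i\omega_iY^i$ is analytic near 0, with $\omega_0=1/(\pi\sqrt2)$. Away from 0 we have $\omega(Y)\le C\sqrt Y$, because $\varphi'(v)\ge v$. It follows that $|\omega_i|\le C^{i+1}$ and
$$\Big|\omega(Y)-\sum_{i<I}\omega_iY^i\Big|\le C^IY^I\qquad\text{for all }Y>0.$$

Integrate term by term in (10) with the beta integral. Bound the remainder using $|y+Y|\ge\operatorname{Re}y+Y$ and (9). For $A<k\le d$ we obtain
$$e^{kw}p_k(B)=c_ky^{-k-1/2}\{R_k(y)+O((CI/k)^Ie^{CL})\},$$
where $c_k=e^k\Gamma(k+\frac12)/\sqrt{2\pi}$ and
$$R_k(y)=\sum_{i<I}\frac{\omega_i\,\Gamma(i+\frac12)\,\Gamma(k+\frac12-i)}{\omega_0\,\Gamma(\frac12)\,\Gamma(k+\frac12)}\,y^i .$$
The $i$th coefficient of $R_k$ is at most $(CI/k)^i$ in modulus. For large $C_2$, therefore, $|R_k(y)-1|\le1/2$ on $|y|\le4$. For large $C_1$ the remainder is $O(e^{-2L})$.

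Let $U_k$ and $T_k$ be the Taylor polynomials of degree $I$ of $\ln R_k$ and of $(k+\frac12)R_{k+1}/R_k$. By Cauchy's estimate, their errors on $|y|\le2$ are $O(2^{-I})$ and $O(k2^{-I})$. This proves both formulas.

The coefficients are found by power series arithmetic to order $I$, starting from the series of $\varphi$. Rounding them to multiples of $2^{-CL}$, for a large $C$, preserves the error bounds. ∎

### The algorithm

Split $\mathcal A$ into a binary tree of blocks by repeated halving. For each block $D$ store:

- the number of $j\in D$ with $N_j=k$, for each $k\le A$;
- the sums of $1$, $N_j$, $U_{N_j}$ and $T_{N_j}$ over the $j\in D$ with $N_j>A$.

Blocks containing no observed symbol need no storage. A new symbol changes $O(\log m)$ blocks. We subtract its old rounded contribution and add the new one, so errors do not accumulate. The polynomials $p_0,\dots,p_{A+1}$ are computed once.

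*Finding the tilt.* By (4) and Lemma 4, the data for the block $\mathcal A$ give $\mu(\tau)$ to within $1/8$ on $[0,1-1/(4n)]$. On this interval $\mu$ increases from 0 to more than $r$, and $\mu'\le(mn)^C$ by (8). Bisection finds $\tau$ with $|\mu(\tau)-r|\le1/2$ in $O(L)$ steps.

*Evaluating at the nodes.* Put $\chi_k=p_k(B)/p_k(b)$, so that $|\chi_k|\le1$ at a node. Then
$$\frac{H(w)}{H(\tau)}=e^{n(w-\tau)}\,b(1-w)\prod_j\chi_{N_j}.$$
The factors with $N_j\le A$ are powers of $A+1$ explicit numbers. The product of the others follows from the stored sums and Lemma 4, with relative error $O(ne^{-2L})$. The constants $c_k$ cancel.

In $H_D(w)/H(\tau)$, the summand for $j$ has $\chi_{N_j}$ replaced by $w\,p_{N_j+1}(B)/p_{N_j}(b)$. Symbols with the same count $k\le A$ give equal summands, which we compute directly. By Lemma 4, the remaining symbols contribute
$$\frac{H(w)}{H(\tau)}\,we^{1-w}y^{-1}\sum_{j\in D,\;N_j>A}T_{N_j}(y),$$
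with relative error $O(e^{-2L})$ in each term.

All these terms have modulus at most $(mn)^C$, and the numbers raised to large powers have modulus at most 1. So $L^{O(1)}$ bit operations give both ratios with additive error $(mn)^Ce^{-L}$.

*Forming the probabilities.* Lemma 3, part 3 of Lemma 2, and (7) now give $Q_{nml}(D|x^t)$ with additive error $(mn)^Ce^{-L}$.

Changing one symbol of a string changes $\prod_jN_j^{N_j}$ by a factor of at most $en$. Hence $Q_{nml}(j|x^t)\ge1/(emn)$ for every $j$. So the relative error is also at most $(mn)^Ce^{-L}$.

Define $\tilde Q(\cdot|x^t)$ by descending the tree, splitting each block's probability in proportion to the computed values of its two children. This is exactly normalized. A string involves at most $n\lceil\log m\rceil$ splits, so the total logarithmic error is at most $\epsilon$ when $C_*$ is large. Each symbol requires $L^{O(1)}$ bit operations. ∎

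## Appendix D: Proof of Theorem 4

Deciding whether a cubic graph has a Hamiltonian path is NP-complete [19]. Take such a graph on $m>4$ vertices, a starting vertex, and a prime $p>m$. Let $h$ be the number of Hamiltonian paths from the starting vertex.

Choose $\gamma\in\{1,\dots,p-2\}$ with $3\gamma\equiv m-4\pmod p$. Set $N_{ij}=\gamma$ when $ij$ is an edge, and $N_{ij}=p-1$ otherwise, including on the diagonal. Every row sums to $\kappa p-1$ for one integer $1\le\kappa\le m$. The matrix is positive and symmetric, so it is the transition count matrix of a closed walk from the starting vertex. Use that walk as the prefix, and let $m$ steps remain.

Let $Z$ be the sum over continuations of the maximized likelihood
$$\prod_{i,j}k_{ij}^{k_{ij}}\Big/\prod_ik_i^{k_i},$$
where $k_{ij}$ and $k_i$ are the final counts and row sums. The terms have a known common denominator with polynomially many bits. Also, $Z$ is the maximized likelihood of any one completed string divided by the product of its last $m$ NML conditionals. That product is at least $n^{-n}m^{-m}$. So polynomially many bits of the conditionals determine $Z$ exactly.

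Now $p$ divides $k_i$ exactly when the continuation leaves state $i$ once, and then $k_i=\kappa p$. Hence every term of $(\kappa p)^{m\kappa p}Z$ has denominator prime to $p$. A term is nonzero modulo $p$ exactly when each state is left once and only edges of the graph are used.

There are $3h$ such continuations, and their terms are equal. We can therefore decide whether $p$ divides $h$. Since $h<2^{m+1}$, a nonzero $h$ is not divisible by all of the first $m+1$ primes above $m$. Trying these primes and all starting vertices decides the problem in polynomial time. ∎

## Appendix E: Proof of Theorem 5

For some $\delta>0$, it is NP-hard to approximate the independence number $\alpha$ of a cubic graph within a factor $1+\delta$ [20]. Let the graph have $v$ vertices, and fix an integer $q\ge4$.

By Stirling's formula, $g(k)/\Gamma(k+\frac12)$ is bounded above and below. The two choices of $Q$, and hence their wealths, therefore differ by a factor of at most $e^{Cm}$. Portfolios accurate to $1/n$ give the wealth to within a constant factor. So it suffices to recover $\alpha$ from the Dirichlet wealth, known to within a factor $e^{Cm}$.

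**Construction.** The coordinates of $\underline\theta$ are $u_i,d_{i,1},\dots,d_{i,q}$ for each vertex $i$, one coordinate $s_e$ for each edge $e$, and one spare coordinate. Thus $m\le(q+3)v$. Put $\eta=m^{-q}$.

The *tests* are the sets $\{u_i,d_{i,k}\}$, and the sets $\{u_i,u_{i'},s_e\}$ for $e=ii'$. For each test $S$, present the vector $\mathbf 1+\mathbf 1_S$ exactly $(m+1)m^{2q-1}$ times, and $2\cdot\mathbf 1-\mathbf 1_S$ exactly $(2m-1)m^{2q-1}$ times. The length $n$ is polynomial in $v$.

Let $\delta_S=\theta(S)-1/m$. Relative to its explicit maximum, the wealth of $\underline\theta$ on test $S$ is
$$\exp\Big\{-3\eta^{-2}D\Big(\tfrac{1+1/m}3\,\Big\|\,\tfrac{1+\theta(S)}3\Big)\Big\},$$
where $D$ is binary relative entropy in nats. By the Pinsker and $\chi^2$ bounds, this lies between $e^{-2\delta_S^2/\eta^2}$ and $e^{-\delta_S^2/(2\eta^2)}$. Let $\mathcal I$ be the Dirichlet average of the product of these ratios. The prior density is $\Gamma(m/2)\pi^{-m/2}\prod_j\theta_j^{-1/2}$.

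**Lower bound.** Use the $u_i$ and the $\delta_S$ as coordinates; the Jacobian is 1. Take $u_i\in[1/m-2\eta,\,1/m-\eta]$ on a largest independent set, $u_i\in[0,\eta]$ elsewhere, and every $\delta_S\in[0,\eta]$. This region lies in the simplex and has volume $\eta^{m-1}$. On it, $q\alpha$ of the coordinates $d_{i,k}$ are at most $3\eta$. Therefore
$$\mathcal I\ge e^{-Cm}\eta^{qv+3v-q\alpha/2}.$$

**Upper bound.** The region where some $|\delta_S|>1/(2m^2)$ contributes at most $e^{-m^4/8}\le\eta^m$, for large $v$. Elsewhere the spare coordinate is at least $1/(2m)$, and the vertices with $u_i>2/(3m)$ form an independent set.

Fix the $u_i$ and integrate over each $d_{i,k}$. The integral is always at most $C\sqrt\eta$. If $u_i\le2/(3m)$, then $d_{i,k}\ge1/(6m)$, and the integral is at most $C\sqrt m\,\eta$. Each of the remaining integrals, over $u_i$ or $s_e$, is at most 2. Therefore
$$\mathcal I\le m^{Cm}\eta^{qv-q\alpha/2}.$$

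Together the bounds give
$$\frac{\ln\mathcal I}{\ln\eta}=qv-\frac{q\alpha}2+O(v),$$
with a constant that does not depend on $q$. A factor $e^{Cm}$ in $\mathcal I$ is absorbed by the error term. So we learn $\alpha$ to within $O(v/q)$. Since $\alpha\ge v/4$, a large fixed $q$ gives an approximation within $1+\delta$. ∎
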